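# Optimal Last-Iterate Rates for Learning in Games with Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe et al. (2022) proved asymptotic last-iterate convergence in zero-sum matrix games when each player sees only a noisy copy of their own payoff vector. They left the rate open. The best anytime rate obtained since is $t^{-1/4}$. We show that, for a fixed number of actions, the optimal time-uniform rate is $\Theta(\sqrt{\log\log t/t})$. A variant of our algorithm converges almost surely to an exact equilibrium, at rate $\tilde O(t^{-1/2})$ both almost surely and in expectation. For general monotone games, we show that a simple perturbed extragradient method has the dimension-free rate $\tilde O(t^{-1/3})$. This exponent is optimal for the mean-square residual among zero-respecting methods. The upper bounds require only unbiased noise of bounded variance.

## 1. Introduction

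### Model

Let $A\in[0,1]^{m\times n}$, where $m,n\le d$ and $d\ge2$. In round $t$, the row player (she, the minimizer) chooses $x_t\in\Delta_m$, and the column player (he) chooses $y_t\in\Delta_n$. She observes only $Ay_t+\xi_t$, and he observes only $A^\top x_t+\xi'_t$. Conditionally on the past, each noise coordinate has mean zero and variance at most $\sigma^2$, where $\sigma\ge1$. Up to rescaling, this is the model of [1] with a weaker noise assumption.

The players know $d$, $\sigma$ and the round number. They do not know $A$ or a horizon, do not see each other's strategies or feedback, and share no randomness. We call such algorithms *uncoupled*.

Let $v$ be the value of the game, and put
$$f(x)=\max_j(A^\top x)_j,\qquad g(y)=\min_i(Ay)_i,\qquad \operatorname{gap}(x,y)=f(x)-g(y).$$
The gap is the exploitability of [1]. It is convex and lies in $[0,1]$. All our guarantees concern the strategies **actually played in every round**. The letter $C$ denotes absolute constants.

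### Previous results

Abe et al. [1, Theorem 5.6] prove that their algorithm M2WU converges almost surely to an approximate equilibrium, assuming that its iterates stay away from the boundary. Their exact convergence result [1, Theorem 6.1] concerns an idealized sequence of stationary points. Neither result gives a rate. Later work, which also covers more general games, bounds the expected gap as follows.

| Work | Known horizon $T$ | Anytime |
|---|---|---|
| Abe et al. [2] | $\tilde O(T^{-1/7})$ | |
| Ito et al. [3], Zheng et al. [4] | $O(T^{-1/4})$ | $O(t^{-1/5})$ |
| Kim and Alacaoglu [5] | | $O(t^{-1/4})$ |
| **This paper, monotone games** | | $\tilde O(t^{-1/3})$ |
| **This paper, matrix games** | | $\tilde O(t^{-1/2})$ |

To my knowledge, [5] is the best previous result in this model, even for matrix games. With bandit feedback, the optimal high-probability rate is $t^{-1/4}$ up to logarithms [6].

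The rate $t^{-1/2}$ was known with additional information: either the opponent's actions [7, 8], or two evaluations with the same noise sample [5]. Optimization methods such as [9, 10] have fast rates for their final output, which is weaker than a guarantee for every queried point.

### New results

**Theorem 1.** For every $\delta\in(0,1/2]$ there is a deterministic uncoupled algorithm such that, with probability at least $1-\delta$,
$$\operatorname{gap}(x_t,y_t)\le C\sigma d\sqrt{\frac{\log d\cdot\log(d\log(2t)/\delta)}{t}}\qquad\text{for all }t\ge1.$$

**Theorem 2.** Let $b(t)=C\sigma d\sqrt{\log d}\,\log(dt)/\sqrt t$. There is a deterministic uncoupled algorithm such that:

1. $\mathbb E\operatorname{gap}(x_t,y_t)\le b(t)$ for all $t$.
2. Almost surely, $\operatorname{gap}(x_t,y_t)\le b(t)$ for all large $t$.
3. Almost surely, $(x_t,y_t)$ converges to a Nash equilibrium of $A$.

No uniqueness or interiority assumption is needed. The dependence on $t$ in Theorem 1 is optimal, including the iterated logarithm.

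**Theorem 3.** Consider $2\times2$ games with independent $N(0,\sigma^2)$ noise, and any algorithm, even a centralized and randomized one.

(a) For every $t\ge4\sigma^2$, some game has $\mathbb E\operatorname{gap}(x_t,y_t)\ge\sigma/(8\sqrt t)$.

(b) For every $t_0\ge3$, some game has
$$\Pr\Big[\operatorname{gap}(x_t,y_t)\le\tfrac\sigma8\sqrt{\ln\ln t/t}\ \text{ for all }t\ge t_0\Big]<\tfrac45.$$

The algorithms of Theorems 1 and 2 use no side channel, but they do signal through small changes of their strategies. The cost of these changes is included in the bounds. I do not claim that these algorithms are computationally efficient, or that the factor $d$ is optimal. The next result beats $t^{-1/4}$ with ordinary projected gradient steps and no signalling.

In a *monotone game*, the joint strategy set $Z$ is a product of compact convex sets and has diameter at most $D$. The field $F$ of individual loss gradients is monotone and $L$-Lipschitz. Each player observes their own block of $F(z_t)+\xi_t$. Conditionally on the past, $\mathbb E\xi_t=0$ and $\mathbb E\|\xi_t\|^2\le s^2$. The parameters $L,D,s$ are known. With $N_Z$ denoting the normal cone, define
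$$\operatorname{res}(z)=\min_{\nu\in N_Z(z)}\|F(z)+\nu\|.$$
By Cauchy–Schwarz,
$$\max_{w\in Z}\langle F(z),z-w\rangle\le D\operatorname{res}(z).\tag{1}$$
For matrix games, the left side is the gap.

**Theorem 4.** The uncoupled extragradient method of Section 5, started at any $\bar z\in Z$, satisfies for all $t\ge1$
$$\big(\mathbb E\operatorname{res}(z_t)^2\big)^{1/2}\le C\big(LD+\operatorname{res}(\bar z)\big)\log(2t)\left[\frac1t+\Big(\frac{s^2}{L^2D^2t}\Big)^{1/3}\right].$$

An algorithm is *zero-respecting* if $z_t$ is supported on coordinates in which some earlier feedback vector was nonzero. On products of centred Euclidean balls, this class contains the usual gradient, optimistic, extragradient and anchored methods started at $0$, including ours.

**Theorem 5.** Fix $L,D,s>0$ and $t_0\ge1$. For every zero-respecting algorithm there are a zero-sum game on two Euclidean balls with $\operatorname{res}(0)\le LD$, a noise process as above, and a round $t\ge t_0$ such that
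$$\big(\mathbb E\operatorname{res}(z_t)^2\big)^{1/2}>\tfrac1{50}(LDs^2/t)^{1/3}.$$

Thus, when the dimension is unrestricted, the noise term of Theorem 4 is optimal in this class up to one logarithm.

## 2. A protocol for bounded errors

To evaluate $f(x)$, the row player needs $A^\top x$, which only her opponent observes. Our protocol first finds a way to pass this information without leaving the near-equilibrium region. It then runs phased elimination.

Phased elimination is known to give last-iterate guarantees in linear bandits [11], and signalling through actions is familiar from multiplayer bandits [12]. Here the channel is the unknown matrix itself, which may be arbitrarily weak.

A *block* is a period in which both players hold their strategies $(x,y)$ fixed. At its end, they receive estimates of $Ay$ and $A^\top x$, respectively. A block with tolerance $\tau$ is *accurate* if both estimates have sup-norm error at most $\tau$.

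Let $\varepsilon_l=2^{-l}$ and $q=\lceil\log_2(22\sqrt d)\rceil$. *Level* $l=0,1,\dots$ consists of:

- $2d$ blocks of type 1, with tolerance $\rho_l=\varepsilon_l/(9\sqrt d)$;
- then $4d^2q$ blocks of type 2, with tolerance $\eta_l=\varepsilon_l/64$.

Write $X^*=\{x\in\Delta_m:f(x)=v\}$.

**Proposition 6.** There are deterministic rules, each using only the player's own estimates, under which the row player holds a nonempty polytope $X_{l+1}\subseteq\Delta_m$ after level $l$. If all blocks in levels $0,\dots,l$ are accurate, then:

(a) every profile played in level $l$ has gap at most $6\varepsilon_l$;

(b) $X^*\subseteq X_{l+1}$, and $f\le v+\varepsilon_l$ on $X_{l+1}$.

The symmetric statement holds for the column player.

The rest of this section proves the proposition. We describe the row player's rules. The column player applies the same rules to the transpose of $(1-A_{ij})$. Ties are broken by fixed rules. The rules are well defined for arbitrary estimates, while the analysis assumes accuracy. Within a level we drop the subscripts on $\varepsilon,\rho,\eta$.

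### 2.1 Sending a bit

To send $c\in\{0,1\}$ using a pair of strategies $(w^0,w^1)$, the row player plays $w^0$ and then $w^c$ in two consecutive type-2 blocks. The column player reads $1$ exactly when his two estimates differ by more than $2\eta$ in sup norm.

A $0$ is always read correctly. A $1$ is read correctly whenever
$$\|A^\top(w^0-w^1)\|_\infty>4\eta.\tag{2}$$
Both players can send simultaneously, because each player's payoff vector depends only on the opponent's strategy.

### 2.2 Search mode

The players start in search mode. They privately hold sets of active actions, initially $I=[m]$ and $J=[n]$. The invariants at the start of level $l$ are:

- **(S1)** The entries of the submatrix $A_{I\times J}$ lie in an interval of length $\varepsilon_l$.
- **(S2)** For every $i\notin I$, some $i'\in I$ has $A_{i'j}<A_{ij}$ for all $j\in J$. For every $j\notin J$, some $j'\in J$ has $A_{ij'}>A_{ij}$ for all $i\in I$.

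Both hold at $l=0$. Let $\Delta(I)$ be the set of strategies supported on $I$. The invariants imply
$$f(x)=\max_{j\in J}(A^\top x)_j\le v+\varepsilon_l\quad\text{for }x\in\Delta(I),\qquad X^*\subseteq\Delta(I).\tag{3}$$
The equality, and its analogue for $g$, follow from (S2). Hence an equilibrium $(x^\circ,y^\circ)$ of $A_{I\times J}$ is an equilibrium of $A$. So $v$ lies in the interval of (S1), which gives the inequality. Finally, (S2) gives $(Ay^\circ)_i>v$ for $i\notin I$, so no optimal strategy uses such a row.

In search mode, the players use only active pure actions. Only the first $d+2$ type-2 blocks matter. In the other blocks, each plays a fixed active action.

**Step 1: measure.** The players enumerate their active sets, with repetitions, as $i_1,\dots,i_d$ and $j_1,\dots,j_d$. In block $b$ they play $(i_b,j_b)$. Each obtains an entrywise $\eta$-accurate estimate of $A_{I\times J}$, with the opponent's actions indexed by block number. Each can therefore estimate, within $2\eta$, both
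$$U=\max_{j\in J}\max_{i,i'\in I}|A_{ij}-A_{i'j}|\quad\text{and}\quad V=\max_{i\in I}\max_{j,j'\in J}|A_{ij}-A_{ij'}|.$$
A player *calls* if both of that player's estimates are at least $12\eta$. The row player records rows $i^0,i^1\in I$ attaining her estimate of $U$. The column player does the same for $V$.

If either player calls, then $U,V\ge10\eta$. The row player's estimate of $U$ is then at least $8\eta$, so
$$\|A^\top(e_{i^0}-e_{i^1})\|_\infty\ge6\eta.\tag{4}$$
The column player's pair satisfies the analogous bound.

**Step 2: agree.** Using the recorded pair, each player sends $1$ if they call and $0$ otherwise. By (2) and (4), both bits are read correctly. If either bit is $1$, both players freeze their active sets, enumerations and pairs, and enter *relay mode* at the next level. In that case, denote the current level by $l_0$.

**Step 3: otherwise, delete.** If nobody calls, then $\min(U,V)<14\eta$. Let $\hat A$ be the row player's estimate, and let
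$$u=\min_{i\in I}\max_{j\in J}\hat A_{ij},$$
attained at $i^\circ$. She deletes every row $i$ with $\min_{j\in J}\hat A_{ij}>u+2\eta$.

The row $i^\circ$ survives. Each deleted row satisfies $A_{ij}>u+\eta\ge A_{i^\circ j}$ for all $j\in J$. By transitivity of domination, (S2) persists after both players' deletions.

Suppose $V<14\eta$. On the old set $J$, each surviving row has an entry at most $u+3\eta$ and an entry at least $u-\eta$. All its entries there thus lie in $[u-15\eta,u+17\eta]$, an interval of length $32\eta=\varepsilon_{l+1}$. If instead $U<14\eta$, the column player's deletions have the same effect. So (S1) holds at level $l+1$.

After any search level, set $X_{l+1}=\Delta(I)$. Claims (a) and (b) follow from (3) and its column analogue.

### 2.3 Relay mode

We use a known lemma on volumetric spanners [13], and include its proof.

**Lemma 7.** For every nonempty compact $X\subseteq\Delta_m$, there are $x^1,\dots,x^{2d}\in X$ and a linear map $\lambda$ such that
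$$x=\sum_k\lambda_k(x)x^k\quad\text{and}\quad\|\lambda(x)\|_1\le\sqrt{2d}\qquad\text{for all }x\in X.$$

*Proof.* Work in the span of $X$, of dimension $p\le d$. Choose the points to maximize $\det W$, where $W=\sum_kx^k(x^k)^\top$. The maximum is positive. Put $\lambda_k(x)=(x^k)^\top W^{-1}x$ and $\omega(x)=x^\top W^{-1}x$. Then
$$x=\sum_k\lambda_k(x)x^k,\qquad\|\lambda(x)\|_2^2=\omega(x),\qquad\sum_k\omega(x^k)=p.$$
Replacing $x^k$ by $x\in X$ multiplies the determinant by $(1-\omega(x^k))(1+\omega(x))+\lambda_k(x)^2$, which must be at most $1$. Summing over $k$ gives $(2d-p)(1+\omega(x))+\omega(x)\le2d$. Hence $\omega(x)\le p/(2d-p+1)\le1$, and Cauchy–Schwarz finishes the proof. ∎

Let $Hx=((A^\top x)_{j_b})_{b\le d}$. By (3), $f(x)=\max_b(Hx)_b$ on $\Delta(I)$. At the start of level $l>l_0$, the row player holds $X_l$ and a linear map $P_l$ such that
$$X^*\subseteq X_l\subseteq\Delta(I),\qquad f(x)\le v+2\varepsilon_l,\quad\|P_lx-Hx\|_\infty\le\varepsilon_l\quad(x\in X_l).\tag{5}$$
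For $l=l_0+1$, this holds with $P_l$ given by her last estimate $\hat A$.

**Step 1: probe.** In the type-1 blocks, she plays the points $x^1,\dots,x^{2d}$ of Lemma 7 for $X_l$. The column player rounds his estimate of $(Hx^k)_b$ to the nearest multiple $\rho\,n_{kb}$ of $\rho$. Thus
$$|\rho\,n_{kb}-(Hx^k)_b|\le\tfrac32\rho.\tag{6}$$

**Step 2: report.** In the type-2 blocks, he sends the residues $n_{kb}\bmod2^q$. These are $2d^2q$ bits, which fill the $4d^2q$ blocks. Simultaneously, she sends the corresponding residues for his probes, using the pair
$$w^c=(1-\beta)x^1+\beta e_{i^c},\qquad\beta=\varepsilon_l/\varepsilon_{l_0}.$$
By (4), $\|A^\top(w^0-w^1)\|_\infty\ge6\beta\eta_{l_0}=6\eta_l$. So her bits are read correctly, and by symmetry so are his.

By convexity, (5), and (3) at level $l_0$,
$$f(w^c)\le v+2\varepsilon_l+\beta\varepsilon_{l_0}=v+3\varepsilon_l.$$
Her probes satisfy the same bound by (5). Adding the column player's bound proves (a).

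**Step 3: eliminate.** By (5) and (6),
$$|n_{kb}-(P_lx^k)_b/\rho|\le9\sqrt d+\tfrac32<2^{q-1}.$$
She therefore recovers $n_{kb}$ as the member of the received residue class nearest to $(P_lx^k)_b/\rho$. She then sets
$$(P_{l+1}x)_b=\rho\sum_k\lambda_k(x)n_{kb},\qquad\hat f(x)=\max_b(P_{l+1}x)_b,$$
$$X_{l+1}=\Big\{x\in X_l:\hat f(x)\le\min_{X_l}\hat f+\varepsilon/2\Big\}.$$
On $X_l$, Lemma 7 and (6) give
$$\|P_{l+1}x-Hx\|_\infty\le\tfrac32\rho\sqrt{2d}\le\varepsilon/4.$$
Hence $|\hat f-f|\le\varepsilon/4$ on $X_l$, and $|\min_{X_l}\hat f-v|\le\varepsilon/4$. It follows that $X^*\subseteq X_{l+1}$ and that $f\le v+\varepsilon$ on $X_{l+1}$. This proves (b), and also (5) at level $l+1$. Proposition 6 follows. ∎

## 3. Proofs of Theorems 1 and 2

We implement blocks with the standard median-of-means estimator.

**Lemma 8.** Let a block consist of $h$ groups of $\lceil16\sigma^2/\tau^2\rceil$ rounds. Estimate each coordinate by a median of its $h$ group means. Then the block is accurate with tolerance $\tau$, except with probability at most $2d\,2^{-h}$.

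*Proof.* Fix a coordinate. Conditionally on the past, a group mean has variance at most $\tau^2/16$. It therefore errs by more than $\tau$ with conditional probability at most $1/16$. The median errs only if at least $h/2$ groups do. By successive conditioning and a union bound over sets of groups, this has probability at most $2^h16^{-h/2}=2^{-h}$. There are at most $2d$ coordinates. ∎

All block lengths below are deterministic, so the players' blocks stay aligned even after an inaccurate estimate.

### Proof of Theorem 1

Run the protocol, using $h_l=\lceil\log_2(20d^3q(l+1)^2/\delta)\rceil$ groups per block in level $l$. A level has at most $5d^2q$ blocks. So all blocks of all levels are accurate, except with probability at most
$$\sum_{l\ge0}\frac{\delta}{2(l+1)^2}<\delta.$$

Level $l$ lasts between $4^l$ and $C\sigma^2d^2q\,h_l4^l$ rounds. If round $t$ lies in level $l$, then
$$l\le1+\log_4t\qquad\text{and}\qquad t\le C\sigma^2d^2q\,h_l4^l.$$
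By Proposition 6(a), the gap is at most $6\cdot2^{-l}\le C\sigma d\sqrt{qh_l/t}$. Finally, $q\le C\log d$ and $h_l\le C\log(d\log(2t)/\delta)$. ∎

### Proof of Theorem 2

To recover from errors, we restart the protocol in every epoch. Its early levels are played as small mutations of a reference profile, so restarts remain near equilibrium. Adaptive references come from [1], and playing a mixture with earlier strategies appears in [8, 14].

**The algorithm.** Epoch $K=0,1,\dots$ has a reference $(\bar x_K,\bar y_K)$, which is uniform for $K=0$.

1. Play the reference for one block with tolerance $2^{-K}/(128\sqrt{d(K+1)})$. Call the row player's estimate $\bar a$.
2. Run levels $0,\dots,K$ of a fresh copy of the protocol. Put
$$\alpha_l=\min\{2^{l-K},(K+1)^{-1/2}\}.$$
When level $l$ prescribes $x$ with tolerance $\tau$, play $(1-\alpha_l)\bar x_K+\alpha_lx$ with tolerance $\alpha_l\tau/2$. From the resulting estimate $a$, pass $(a-(1-\alpha_l)\bar a)/\alpha_l$ to the protocol.
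3. Let $\bar x_{K+1}$ be the Euclidean projection of $\bar x_K$ onto this copy's final polytope $X_{K+1}$.

The column player does the same. Every block of the epoch uses $h_K=K+\lceil\log_2(12(K+1)d^3q)\rceil$ groups.

**Good epochs.** Call an epoch *good* if all its blocks are accurate. It has at most $6(K+1)d^2q$ blocks, so it is good except with probability at most $2^{-K}$.

The reference block's tolerance is at most every $\alpha_l\tau/2$ used in the epoch. In a good epoch, linearity therefore shows that each estimate passed to the protocol has error at most $\tau$. Proposition 6 then applies, whatever the reference is. Part (b) gives
$$f(\bar x_{K+1})\le v+2^{-K},\qquad g(\bar y_{K+1})\ge v-2^{-K}.\tag{7}$$

Suppose epochs $K-1$ and $K$ are both good. By convexity, every profile played in level $l$ of epoch $K$ has gap at most
$$\operatorname{gap}(\bar x_K,\bar y_K)+6\alpha_l2^{-l}\le10\cdot2^{-K}.\tag{8}$$
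The gap never exceeds $1$, so its expectation in any round of epoch $K$ is at most $13\cdot2^{-K}$. By Borel–Cantelli, almost surely all late epochs are good, and (8) holds in them.

**Epoch lengths.** We have
$$\sum_{l\le K}(\alpha_l\varepsilon_l)^{-2}\le\sum_{l\le K}\big(4^K+(K+1)4^l\big)\le3(K+1)4^K.$$
Thus epoch $K$ lasts between $4^K$ and $C\sigma^2d^2q(K+1)h_K4^K$ rounds. For $t$ in epoch $K$, this gives $K\le1+\log_4t$ and
$$2^{-K}\le C\sigma d\sqrt{q(K+1)h_K/t}\le C\sigma d\sqrt{\log d}\,\log(dt)/\sqrt t.$$
Claims 1 and 2 follow.

**Convergence to a point.** Hoffman's error bound for linear inequalities [15] gives a finite $c_A$ such that $\operatorname{dist}(x,X^*)\le c_A(f(x)-v)$ on $\Delta_m$. Almost surely, for all large $K$, the final polytope of epoch $K$ contains $X^*$ and (7) holds for the previous epoch. Then
$$\|\bar x_{K+1}-\bar x_K\|\le\operatorname{dist}(\bar x_K,X^*)\le2c_A2^{-K}.$$
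So $\bar x_K$ converges, and its limit lies in $X^*$. Every strategy she plays in epoch $K$ is within $\sqrt{2/(K+1)}$ of $\bar x_K$. Hence $x_t$ has the same limit. The same argument applies to $y_t$. ∎

## 4. Proof of Theorem 3

For $\theta\in[0,1/2]$, let
$$A_\theta=\begin{pmatrix}3/4-\theta/2&1/4+\theta/2\\1/4-\theta/2&3/4+\theta/2\end{pmatrix}.$$
Write $x_t=(\frac12+u_t,\frac12-u_t)$. Then $f(x_t)=\frac12+\frac12|u_t-\theta|$ and $v=\frac12$. So the gap is at least $|u_t-\theta|/2$.

Let $\mathbb P_\theta$ be the law of the play. Changing $0$ to $\theta$ moves each of the four observed means by at most $\theta/2$. Over $t$ rounds, the chain rule and Pinsker's inequality give
$$\mathrm{KL}(\mathbb P_\theta\|\mathbb P_0)\le\frac{t\theta^2}{2\sigma^2},\qquad\mathrm{TV}(\mathbb P_\theta,\mathbb P_0)\le\frac{\theta\sqrt t}{2\sigma}.\tag{9}$$

**(a)** Take $\theta=\sigma/\sqrt t$. Then $\mathbb E_0|u_t|+\mathbb E_\theta|u_t-\theta|\ge\theta(1-\mathrm{TV})\ge\theta/2$. One of the two expected gaps is therefore at least $\theta/8$.

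**(b)** The argument is in the spirit of Farrell's lower bound for sequential tests [16]. Put $\phi(t)=\frac\sigma8\sqrt{\ln\ln t/t}$. Suppose the event in (b) has probability at least $4/5$ for every $\theta$.

Let $S$ be the first $t\ge t_0$ with $|u_t|>2\phi(t)$. Then $\mathbb P_0(S<\infty)\le1/5$. For large $k$, set
$$t_k=2^{k^2},\qquad\theta_k=5\phi(t_k),\qquad E_k=\{t_{k-1}<S\le t_k\}.$$
Under $\mathbb P_{\theta_k}$, with probability at least $4/5$ we have $u_{t_k}\ge3\phi(t_k)$, and hence $S\le t_k$. Since $\theta_k\sqrt{t_{k-1}}\to0$, (9) also gives $\mathbb P_{\theta_k}(S\le t_{k-1})\le1/5+o(1)$. So $\mathbb P_{\theta_k}(E_k)\ge1/2$ for large $k$.

The data-processing inequality and (9) now yield
$$\tfrac12\ln\frac1{\mathbb P_0(E_k)}-\ln2\le\frac{t_k\theta_k^2}{2\sigma^2}=\frac{25}{128}\ln(k^2\ln2).$$
Thus $\mathbb P_0(E_k)\ge\frac14k^{-25/32}$. These probabilities have infinite sum, although the events $E_k$ are disjoint. This is a contradiction. ∎

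## 5. Monotone games: proof of Theorem 4

The method is Korpelevich's extragradient [17], with mini-batches and a payoff perturbation towards $\bar z$. In epoch $k=0,1,\dots$, set
$$\mu=L2^{-k},\qquad\ell=2k+16,\qquad\gamma=\frac1{160L\ell},$$
$$N=1000\,\ell\,2^k,\qquad B=\max\Big\{1,\Big\lceil\Big(\frac{s\ell}{\mu D}\Big)^2\Big\rceil\Big\}.$$
Let $G(z)=F(z)+\mu(z-\bar z)$. It is $\mu$-strongly monotone and $2L$-Lipschitz. To *query* $z$, play it for $B$ rounds, average the feedback, and add $\mu(z-\bar z)$.

The epoch starts from $u_0$, which is the previous epoch's $u_N$, or $\bar z$ if $k=0$. For $j=0,\dots,N-1$:
$$g_j=\operatorname{query}(u_j),\qquad w_j=\Pi_Z(u_j-\gamma g_j),$$
$$g'_j=\operatorname{query}(w_j),\qquad u_{j+1}=\Pi_Z(u_j-\gamma g'_j).$$
Each player can perform their own block of these updates.

The analysis compares the iterates with noiseless trajectories. The proof in [5] bounds the distance to one such trajectory. We compare *velocities* instead, and restart the comparison on windows of halving length. The use of shrinking windows is inspired by Shamir and Zhang [18].

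### Step 1: one-step estimates

Fix an epoch. Write $\|X\|_{L^2}=(\mathbb E\|X\|^2)^{1/2}$, and let $r(z)=\min_{\nu\in N_Z(z)}\|G(z)+\nu\|$. Define
$$\zeta_j=g_j-G(u_j),\quad\zeta'_j=g'_j-G(w_j),\quad a_j=\frac{u_j-u_{j+1}}\gamma,\quad e_j=g'_j-g_j.$$
The errors $\zeta_j,\zeta'_j$ have $L^2$ norm at most $\tau:=s/\sqrt B\le\mu D/\ell$. Put
$$\kappa=2L\gamma=\frac1{80\ell},\qquad M=\max_j\|a_j\|_{L^2},\qquad Q=\max_j\|e_j\|_{L^2}.$$
Both maxima are finite.

Projection is nonexpansive, so $\|u_{j+1}-w_j\|\le\gamma\|e_j\|$, and hence $\|u_j-w_j\|\le\gamma(\|a_j\|+\|e_j\|)$. Lipschitz continuity gives $Q\le\kappa(M+Q)+2\tau$. Therefore
$$Q\le2\kappa M+4\tau.\tag{10}$$
The optimality conditions of the two projections are
$$a_j-g'_j\in N_Z(u_{j+1}),\qquad(u_j-w_j)/\gamma-g_j\in N_Z(w_j).\tag{11}$$
Using these normal vectors in the definition of $r$ gives
$$r(u_{j+1})\le\|a_j\|+\kappa\|e_j\|+\|\zeta'_j\|,\qquad r(w_j)\le2\|a_j\|+2\|e_j\|+\|\zeta_j\|.\tag{12}$$

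### Step 2: comparing velocities

Fix $0\le i\le n<N$. Start the exact proximal point method at $p_i=u_i$:
$$p_{j+1}=p_j-\gamma v_j,\qquad v_j\in G(p_{j+1})+N_Z(p_{j+1}).$$
It is well defined because $G+N_Z$ is maximal monotone. Let $v_{i-1}$ be the least-norm element of $(G+N_Z)(p_i)$. Strong monotonicity gives $\langle v_{j-1},v_j\rangle\ge(1+\gamma\mu)\|v_j\|^2$. Hence
$$\|v_j\|\le(1+\gamma\mu)^{-(j-i+1)}r(u_i).\tag{13}$$

We claim that
$$\sum_{j=i}^n\mathbb E\|a_j-v_j\|^2\le6(n-i+1)Q^2.\tag{14}$$
Drop the index $j$, write $u^+=u_{j+1}$ and $p^+=p_{j+1}$, and set $h=(u^+-w)/\gamma$. Then $(u-w)/\gamma=a+h$. The inclusions (11) and monotonicity give
$$\langle a-g',u^+-p^+\rangle\ge0,\qquad\langle g-a-h,h\rangle\ge0,\qquad\langle G(w)-v,w-p^+\rangle\ge0.$$
Consequently,
$$\begin{aligned}
\langle a-v,u^+-p^+\rangle&\ge\langle g'-v,w-p^+\rangle+\gamma\langle g+e-v,h\rangle\\
&\ge\langle\zeta',w-p^+\rangle+\gamma\langle a-v+e+h,h\rangle\\
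&\ge\langle\zeta',w-p^+\rangle-\tfrac\gamma4\|a-v+e\|^2.
\end{aligned}$$
Now use $u-p=u^+-p^++\gamma(a-v)$ and $\|a-v+e\|^2\le\frac32\|a-v\|^2+3\|e\|^2$. We obtain
$$\|u-p\|^2-\|u^+-p^+\|^2\ge2\gamma\langle\zeta',w-p^+\rangle+\gamma^2\big(\tfrac14\|a-v\|^2-\tfrac32\|e\|^2\big).$$
Both $w$ and $p^+$ are determined before the batch that produces $\zeta'$, so the inner product has mean zero. Summing over $j$ and using $p_i=u_i$ proves (14).

### Step 3: halving the window

By (14), one of the last $\lceil(n-i+1)/2\rceil$ indices $j$ in $\{i,\dots,n\}$ satisfies $\|a_j-v_j\|_{L^2}\le\sqrt{12}\,Q$. This index is deterministic. For it, (12) and (13) give
$$\max\{\|a_j\|_{L^2},\|r(u_{j+1})\|_{L^2}\}\le(1+\gamma\mu)^{-(n-i+1)/2}\|r(u_i)\|_{L^2}+4Q+\tau.$$
Start with $i=0$. Whenever $j<n$, repeat with $i=j+1$. The window at least halves each time, so we reach $j=n$ within $1+\log_2N\le\ell$ applications. With $R=\|r(u_0)\|_{L^2}$, we conclude that for every $n<N$,
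$$\max\{\|a_n\|_{L^2},\|r(u_{n+1})\|_{L^2}\}\le(1+\gamma\mu)^{-(n+1)/2}R+\ell(4Q+\tau).\tag{15}$$

By (10), $\ell(4Q+\tau)\le M/10+17\mu D$. Maximizing (15) over $n$ therefore gives
$$M\le\tfrac{10}9(R+17\mu D),\qquad\ell(4Q+\tau)\le R/9+19\mu D.$$
Also $(1+\gamma\mu)^{N/2}\ge2^{N\gamma\mu/2}\ge8$. Hence
$$\|r(u_N)\|_{L^2}\le R/4+19\mu D.\tag{16}$$
Moreover, (10), (12), (15) and $\operatorname{res}\le r+\mu D$ show that every point $z_t$ played in the epoch satisfies
$$\|\operatorname{res}(z_t)\|_{L^2}\le C(R+\mu D).\tag{17}$$

### Step 4: combining epochs

Let $R_k$ be the value of $R$ in epoch $k$, so that $R_0=\operatorname{res}(\bar z)$. Halving $\mu$ changes $r$ by at most $\mu D/2$. By (16), $R_{k+1}\le R_k/4+20LD2^{-k}$. Induction gives
$$R_k\le2^{-k}\big(\operatorname{res}(\bar z)+80LD\big).$$

Epoch $k$ lasts $2NB$ rounds, and these lengths at least double. If $t$ lies in epoch $k$, then
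$$2^k\le t\le C\ell2^k\Big(1+\Big(\frac{s\ell2^k}{LD}\Big)^2\Big).$$
Thus $\ell\le C\log(2t)$ and $2^{-k}\le C\ell\,[\,1/t+(s^2/(L^2D^2t))^{1/3}]$. Substituting into (17) proves the theorem. ∎

## 6. Proof of Theorem 5

We use a chain instance whose coordinates are revealed at random, following Arjevani et al. [19]. The additional observation is that a small residual forces a small revelation probability. An algorithm that stays near equilibrium must therefore learn slowly.

**The game.** Choose $T\ge t_0$ so large that $K:=(L^2D^2T/s^2)^{1/3}\ge2t_0$. Set $k=\lceil K\rceil\le2K$, $R=D/\sqrt8$ and $c=R/\sqrt k$. On $\mathbb R^{2k}$, define
$$(Sz)(i)=z(i+1)-z(i-1),\qquad F(z)=\tfrac L2(Sz-ce_1),$$
with the convention $z(0)=z(2k+1)=0$.

One player controls the odd coordinates and the other the even ones, each in a centred ball of radius $R$. The matrix $S$ is skew-symmetric, couples only odd with even coordinates, and has norm at most $2$. This is therefore a zero-sum game with monotone $L$-Lipschitz field, diameter $D$, and $\operatorname{res}(0)\le LD$.

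Let $z^*\in Z$ equal $c$ on even coordinates and $0$ on odd ones. Then $F(z^*)=0$, so $\langle F(z),z-z^*\rangle=0$ for all $z$.

Suppose $z(2k)=0$. The odd coordinates of $F(z)$ then sum to $-Lc/2$, so its odd part satisfies $\|F_{\rm odd}\|\ge LR/(2k)$. Applying (1) with $w=z^*-RF_{\rm odd}/\|F_{\rm odd}\|$ gives
$$\operatorname{res}(z)\ge\frac{R\|F_{\rm odd}\|}D\ge\frac{LD}{16k}\ge\frac{LD}{32K}.\tag{18}$$

**The noise.** We maintain a counter $n_t$, with $n_1=0$, such that all feedback before round $t$ is supported on the first $n_t$ coordinates. Then $z_t$ is supported there too, and $F(z_t)$ is supported on the first $n_t+1$ coordinates.

If $n_t=2k$, report $F(z_t)$ exactly. Otherwise, let $\varphi$ be coordinate $n_t+1$ of $F(z_t)$, and let $p=\varphi^2/(\varphi^2+s^2)$. With probability $p$, report $\varphi/p$ in that coordinate and increase the counter. With probability $1-p$, report $0$ there. Report all other coordinates exactly. This noise is conditionally unbiased and has variance at most $s^2$.

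**The bound.** Normal vectors at $z_t$ vanish outside the support of $z_t$. Hence $|\varphi|\le\operatorname{res}(z_t)$ and $p\le\operatorname{res}(z_t)^2/s^2$.

Suppose the theorem's inequality fails for every $t\in[t_0,T]$. Then
$$\mathbb E n_T\le t_0+\sum_{t=1}^T\frac{(LDs^2/t)^{2/3}}{2500s^2}\le t_0+\frac{3K}{2500}\le k.$$
By Markov's inequality, $n_T<2k$ with probability at least $1/2$. On this event, (18) applies to $z_T$. Therefore
$$\mathbb E\operatorname{res}(z_T)^2\ge\frac{(LD/K)^2}{2048}>\frac{(LDs^2/T)^{2/3}}{2500},$$
which contradicts the supposition at $t=T$. ∎

## References

1. K. Abe, K. Ariu, M. Sakamoto, K. Toyoshima, A. Iwasaki. Last-iterate convergence with full and noisy feedback in two-player zero-sum games. AISTATS 2023; arXiv:2208.09855.
2. K. Abe, M. Sakamoto, K. Ariu, A. Iwasaki. Boosting perturbed gradient ascent for last-iterate convergence in games. ICLR 2025.
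3. Ito et al. Last-iterate convergence of regularized gradient methods for stochastic monotone variational inequalities. ICML 2026.
4. Zheng et al. Last-iterate convergence of single-loop stochastic methods for constrained convex-concave minimax problems. arXiv:2607.11056.
5. J.-H. Kim, A. Alacaoglu. Improving the last-iterate guarantees of anytime algorithms for stochastic monotone variational inequalities. arXiv:2609.15257.
6. C. Fiegel et al. The harder path: last iterate convergence for uncoupled learning in zero-sum games with bandit feedback, arXiv:2604.16087; and Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier, arXiv:2604.15242.
7. Hait et al. Near-optimal last-iterate convergence for zero-sum games with bandit feedback and opponent actions. arXiv:2605.09363.
8. Y. Zhang. Minimax last-iterate convergence in matrix games with observed actions. arXiv:2609.34656.
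9. L. Chen, L. Luo. Near-optimal algorithms for making the gradient small in stochastic minimax optimization. JMLR, 2024.
10. J. Lee. Dual-anchoring accelerates stochastic fixed-point iteration. arXiv:2611.41468.
11. J. Liu et al. Uniform last-iterate guarantee for bandits and reinforcement learning. arXiv:2402.12711.
12. E. Boursier, V. Perchet. SIC-MMAB: synchronisation involves communication in multiplayer multi-armed bandits. NeurIPS 2019.
13. E. Hazan, Z. Karnin. Volumetric spanners: an efficient exploration basis for learning, JMLR, 2016; and A. Bhaskara, S. Mahabadi, A. Vakilian. Tight bounds for volumetric spanners and applications, NeurIPS 2023.
14. Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. From average-iterate to last-iterate convergence in games: a reduction and its applications. NeurIPS 2025.
15. A. J. Hoffman. On approximate solutions of systems of linear inequalities. J. Res. Nat. Bur. Standards, 1952.
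16. R. H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. Ann. Math. Statist., 1964.
17. G. M. Korpelevich. The extragradient method for finding saddle points and other problems. Ekonomika i Mat. Metody, 1976.
18. O. Shamir, T. Zhang. Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes. ICML 2013.
19. Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro, B. Woodworth. Lower bounds for non-convex stochastic optimization. Math. Programming, 2023.
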